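\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\Csol}{C_{\mathrm{sol}}}
\newcommand{\tol}{\mathrm{tol}}
\newcommand{\nk}[1]{\|#1\|_{1,k}}

\begin{document}

\title[Shifted Laplace multigrid preconditioning]{Shifted Laplace multigrid preconditioning for high-frequency Helmholtz problems: convergence theory and failure of the linear iteration count}
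\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the shifted Laplace method, the Helmholtz equation is preconditioned by a multigrid cycle for $-\Delta-(k^2+\ri\eps)$ with $\eps\sim k^2$. Experiments suggest that the number of Krylov iterations is proportional to $k$. We give a convergence theory for this method, with inexact inner solves and no absorption in the problem being solved, and show that the error of the inner solver changes the exponent of $k$. For a uniformly stable discretisation, one V-cycle with coarsest mesh size $H$ and $kH$ small makes GMRES converge in $O(k^{1+c(kH)^2})$ iterations. Any inner solver with $L^2$ contraction number $q<1$ gives $O(k^{\pi/(\pi-2\arcsin q)}\log\log k)$ iterations. The first exponent is sharp up to the value of $c$, and the second is sharp for $q\le1/\sqrt2$. For a two-dimensional waveguide with impedance ends and generic mesh resolution, any fixed number of convergent V-cycles gives a superlinear worst-case count, and restarted GMRES needs at least of order $k^2$ iterations. On the same problems, an exact inner solve, a real shift, or no preconditioner at all gives $O(k\log\log k)$.
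\end{abstract}

\maketitle

\section{Introduction}

We study the convergence of GMRES for finite-element discretisations of
\begin{equation}\label{eq:bvp}
-\Delta u-k^2u=f\quad\text{in }\Omega,\qquad \partial_nu-\ri ku=g\quad\text{on }\Gamma=\partial\Omega .
\end{equation}
Let $A$ be the system matrix, and let $A_\eps$ be the matrix obtained when $k^2$ is replaced by $k^2+\ri\eps$ in the differential equation. The shifted Laplace method of Erlangga, Oosterlee and Vuik \cite{EOV} takes $\eps=\beta k^2$, with $\beta$ fixed, and applies a Krylov method to $B^{-1}A$, where $B^{-1}$ is a multigrid cycle for $A_\eps$. The observed iteration counts grow roughly in proportion to $k$, and this linear law has become the usual description of the method.

Graham, Spence and Vainikko \cite{GSV} pointed out that the method had no rigorous theory. They split the task into proving two statements:
\begin{enumerate}
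\item[(i)] $A_\eps^{-1}$ preconditions $A$ well;
\item[(ii)] $B^{-1}$ preconditions $A_\eps$ well.
\end{enumerate}
The first is known for $\eps\lesssim k$ \cite{GGS}, and the second for $\eps\sim k^2$ \cite{GSV,CG}. These ranges are disjoint, so the results cannot be combined. Here we keep $\eps\sim k^2$ and ask directly how the iteration count for $B^{-1}A$ depends on $k$ and on the inner error $E=I-B^{-1}A_\eps$.

\subsection{Summary of main theoretical results}
The upper bounds are in Theorem \ref{thm:upper}. Let $K$ be essentially $k$ times the norm of the discrete solution operator, so that $K\sim k$ for a well-resolved nontrapping problem. We show that GMRES needs $O(K^\gamma\log\log K)$ iterations, where:
\begin{itemize}
\item $\gamma=1+O((kH)^2)$ for one V-cycle with Jacobi smoothing and $kH$ small, uniformly in the fine mesh size and the number of levels;
\item $\gamma=\pi/(\pi-2\arcsin q)$ for any inner solver with $L^2$ contraction number $q<1$, on any Lipschitz domain and for any conforming space;
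\item $\gamma=1$ for $O(\log\log K)$ V-cycles, or for one V-cycle on $-\Delta+k^2$.
\end{itemize}
The theorem also covers a fixed number of steps of the Schwarz method of \cite{GSV}.

The lower bounds are in Theorem \ref{thm:lower}, and show that the excess $\gamma-1$ is real. They concern \eqref{eq:bvp} in a waveguide, with bilinear elements and $kh$ fixed. Fix the number of levels, cycles and smoothing steps. For all $kh$ outside a discrete set, if the cycle converges, then full GMRES needs at least of order $k^\alpha$ iterations for some $\alpha>1$. Restarted GMRES needs at least of order $k^2$. For one V-cycle and small $kH$, the worst-case count $m(k)$ for full GMRES satisfies
\[
k^{1+(kH)^2/(110\beta)}\lesssim m(k)\lesssim k^{1+c_1(kH)^2}.
\]
For the same right-hand sides, unpreconditioned GMRES needs $O(k\log\log k)$ iterations. So on these problems the standard preconditioner eventually increases the worst-case iteration count.

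The lower bounds are proved only for this geometry and for worst-case data. When $kH$ is small, so is $\alpha-1$, and there is no conflict with experiments at moderate $k$. We assume exact arithmetic and report no computations.

\subsection{How the theoretical results were obtained}
The eigenvalues of $B^{-1}A$ near zero come from plane waves that almost solve the Helmholtz equation. They are approximately $\sfa(\xi)/\sfb(\xi)$, where $\sfa$ is the real, sign-changing symbol of $A$ and $\sfb$ is an averaged symbol of $B$. If $B=A_\eps$, then $\arg\sfb$ is the same for all directions of propagation. For a multigrid cycle it is not, because the dispersion error of the coarse grid is anisotropic (Lemma \ref{lem:phase}). The eigenvalues then fill a double sector of opening $\varphi>0$, up to gaps of size $1/k$ (Proposition \ref{prop:net}). A residual polynomial must be small there and equal to $1$ at the origin. The two remaining wedges have opening $\pi-\varphi$, and this forces degree nearly $k^{\pi/(\pi-\varphi)}$ (Lemma \ref{lem:net}). For the upper bounds we show that the resolvent stays controlled in a wedge of opening close to $\pi$ (Theorem \ref{thm:res}).

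\subsection{Literature review}
Preconditioning by the Laplacian goes back to \cite{BGT83}, the real shift to \cite{LG}, and the complex shift to \cite{EVO}. For an exact inner solve, the spectrum lies in a disc whose boundary passes through the origin \cite{vGEV}. Hannukainen \cite{Ha} analysed the exact case by pseudospectra, using the stability bound to exclude a small disc around the origin; we use the same device. Faber polynomials appear in GMRES bounds in \cite{BGT05} and in shifted Laplace preconditioning in \cite{GSN}. Cotter, Knook and Hope-Collins \cite{CKH} prove an $O(k)$ count for a related splitting method, again with exact inner solves. Model problems with multigrid inner solves are studied by Fourier and spectral methods in \cite{CV,RV}. Counts that are bounded or logarithmic in $k$ are known for two-level methods whose coarse space is itself fine enough to control the pollution error \cite{GN,GST}. We know of no earlier proof of a polynomial GMRES bound for \eqref{eq:bvp} with a fixed number of cycles, or of a superlinear lower bound.

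Several of our tools are classical. Lemma \ref{lem:mg} adapts the perturbation argument of Bramble, Kwak and Pasciak \cite{BKP}. Lemma \ref{lem:net} uses canonical products with zeros on rays \cite{Le} and Bang's choice of signs \cite{Ba}. The minimax argument for restarts is that of Greenbaum and Gurvits \cite{GG}.

\section{Variational formulation}

Let $\Omega$ be a bounded Lipschitz domain in $\R^d$, or the waveguide $(0,1)\times(\R/\Z)$. Let $k\ge1$ and $\eps=\beta k^2$, with $\beta\in(0,1]$ fixed. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ inner product and norm, and set
\begin{align*}
(v,w)_{1,k}&=(\nabla v,\nabla w)+k^2(v,w),\\
a_\eps(v,w)&=(\nabla v,\nabla w)-(k^2+\ri\eps)(v,w)-\ri k(v,w)_{L^2(\Gamma)}.
\end{align*}
Constants hidden in $\lesssim$ are independent of $k$ and of the mesh. By \cite[Lemmas 2.1 and 2.4]{GSV}, whose proofs also apply to the waveguide,
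\begin{equation}\label{eq:coer}
|a_\eps(v,w)|\lesssim\nk v\nk w,\qquad |a_\eps(v,v)|\gtrsim\nk v^2 .
\end{equation}

Let $\cV^h\subset H^1(\Omega)$ be a finite-element space with a real basis. We identify functions with their coefficient vectors. With $S$, $M$ and $N$ the stiffness, mass and boundary mass matrices,
\[
A=S-k^2M-\ri kN,\qquad A_\eps=A-\ri\eps M,\qquad D=S+k^2M .
\]
The operator norms induced by $\|\cdot\|$ and $\nk\cdot$ are written $\|\cdot\|_0$ and $\nk\cdot$. We assume that $A$ is invertible, and define
\begin{equation}\label{eq:K}
\Csol=\sup_{0\ne f\in\cV^h}\frac{\nk{A^{-1}Mf}}{\|f\|},\qquad K=16+k\Csol .
\end{equation}
For example, $\Csol\lesssim1$ for linear elements on a convex polygon when $k^3h^2$ is small enough \cite{Wu}.

We first collect the properties of the exact preconditioner. Put
\[
Y=\eps A_\eps^{-1}M,\qquad C_0=A_\eps^{-1}A=I+\ri Y .
\]

\begin{lemma}\label{lem:exact}
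For $f\in\cV^h$ we have $\|Yf\|\le\|f\|$ and $\nk{Yf}\le\sqrt3\,k\|f\|$. If $\Re\tau>0$ and $\vartheta=\arg\tau$, then $J=\tau(C_0+\tau)^{-1}$ exists, and
\begin{equation}\label{eq:J}
(1+\tau)(I-J)=I+\ri YJ,\qquad \|J\|_0,\ \|I-J\|_0\le\frac1{\cos\vartheta},\qquad \nk J\le\frac4{\cos\vartheta}.
\end{equation}
\end{lemma}

\begin{proof}
The function $y=Yf$ satisfies $a_\eps(y,y)=\eps(f,y)$. The imaginary part gives $\|y\|\le\|f\|$. The real part then gives $\nk y^2\le2k^2\|y\|^2+\eps\|f\|\|y\|\le3k^2\|f\|^2$.

It follows that $\Re(C_0u,u)\ge0$ for all $u$. Let $v=C_0u$ and $w=v+\tau u$. Then
\[
\Re(w,u)\ge|\tau|\cos\vartheta\,\|u\|^2,\qquad \Re\big(e^{-\ri\vartheta}(w,v)\big)\ge\cos\vartheta\,\|v\|^2 .
\]
So $J$ exists and the two $L^2$ bounds hold. The identity in \eqref{eq:J} follows from $(1+\tau)C_0=(C_0+\tau)+\ri\tau Y$. Since $|1+\tau|\ge1$, it gives $\nk{I-J}\le1+\sqrt3/\cos\vartheta$.
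\end{proof}

\section{Multigrid}

We measure an inner solver by its contraction number and by its accuracy for $L^2$ data.

\begin{definition}
An error operator $E$ has \emph{accuracy} $(q,\delta)$ if $\nk E\le q<1$ and, for all $v\in\cV^h$,
\begin{equation}\label{eq:acc}
k\|Ev\|\le\delta\nk v,\qquad \nk{EYv}\le\delta k\|v\|,\qquad \|EYv\|\le\delta^2\|v\| .
\end{equation}
\end{definition}

By Lemma \ref{lem:exact}, any $E$ with $\nk E\le q<1$ has accuracy $(q,\sqrt{3q})$. If $E$ has accuracy $(q,\delta)$, then $E^j$ has accuracy $(q,\delta q^{(j-2)/2})$ for $j\ge2$.

Let $\cV^h=\cV_0\supset\dots\supset\cV_L$ be spaces of linear or bilinear elements on nested, shape-regular, quasi-uniform meshes of sizes $h_\ell=2^\ell h$. Put $H=h_L$, and fix $\omega>0$ and $\nu\ge1$. For $\ell<L$, let $d_\ell$ be the form on $\cV_\ell$ given by $\omega^{-1}$ times the diagonal of the nodal matrix of $a_\eps$. Let $d_L=a_\eps$. Define $T_\ell:\cV^h\to\cV_\ell$ by
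\[
d_\ell(T_\ell v,w)=a_\eps(v,w)\quad\text{for all }w\in\cV_\ell .
\]
The V-cycle with $\nu$ damped Jacobi steps before and after each coarse correction has the error operator
\begin{equation}\label{eq:V}
E=(I-T_0)^\nu\cdots(I-T_{L-1})^\nu\,(I-T_L)\,(I-T_{L-1})^\nu\cdots(I-T_0)^\nu .
\end{equation}
Applying $j$ cycles means taking $B^{-1}=(I-E^j)A_\eps^{-1}$.

\begin{assumption}\label{ass:mg}
(a) For each of the forms $a_\eps$, its adjoint and $(\cdot,\cdot)_{1,k}$, the solution $\phi\in H^1(\Omega)$ with data $g\in L^2(\Omega)$ satisfies $\|\phi\|_{H^2(\Omega)}\lesssim\|g\|$.

(b) On every level, the stiffness matrix $S_\ell$ is such that the eigenvalues of $\omega\operatorname{diag}(S_\ell)^{-1}S_\ell$ are at most some fixed $\omega_0<1$.
\end{assumption}

Part (a) follows from \eqref{eq:coer} and $H^2$ regularity for the Neumann problem. It holds for convex polygons (see \cite[proof of Theorem 4.7]{GSV}) and for the waveguide. For bilinear elements on squares, part (b) holds if $\omega<2/3$.

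\begin{lemma}\label{lem:mg}
Under Assumption \ref{ass:mg} there are $c_0>0$ and $q\in[1/2,1)$, independent of $k$, $h$ and $L$, such that \eqref{eq:V} has accuracy $(q,\delta)$ with $\delta\lesssim kH$ whenever $kH\le c_0$.
\end{lemma}

\begin{proof}
A hat denotes the same construction with $a_\eps$ replaced by $(\cdot,\cdot)_{1,k}$. For small $kH$, part (b) of the assumption gives $\widehat d_\ell(w,w)\ge\nk w^2$ on $\cV_\ell$, and hence $\nk{I-\widehat T_\ell}\le1$. Part (a) and duality give $\widehat d_\ell(e,e)\lesssim\nk e^2$ for every $e\in\cV_\ell$ that is $(\cdot,\cdot)_{1,k}$-orthogonal to $\cV_{\ell+1}$. These are the hypotheses of the V-cycle theorem of Braess and Hackbusch \cite{BH}, which gives $\nk{\widehat E}\le\widehat q<1$ uniformly in $L$.

To compare $E$ with $\widehat E$ we use the multiplicative trace inequality, which yields
\begin{equation}\label{eq:diff}
|a_\eps(v,w)-(v,w)_{1,k}|\lesssim\big(k\|v\|\nk v\big)^{1/2}\big(k\|w\|\nk w\big)^{1/2}.
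\end{equation}
Below, $y=Yf$, so that $a_\eps(y,w)=\eps(f,w)$ for all $w\in\cV^h$.

\emph{The coarsest level.} Let $e=(I-T_L)v$. By \eqref{eq:coer} and duality, $\nk e\lesssim\nk v$ and $\|e\|\lesssim H\nk e$. For $w=(T_L-\widehat T_L)v$ we have $\nk w^2=a_\eps(e,w)-(e,w)_{1,k}$, so \eqref{eq:diff} gives $\nk{T_L-\widehat T_L}\lesssim(kH)^{1/2}$. Also, $y$ and $T_Ly$ are Galerkin approximations of one function whose $H^2$ norm is $\lesssim\eps\|f\|$. Hence $\nk{(I-T_L)y}\lesssim H\eps\|f\|$.

\emph{The levels $\ell<L$.} On $\cV_\ell$ we have $\nk w\lesssim h_\ell^{-1}\|w\|$ and $\widehat d_\ell(w,w)\sim h_\ell^{-2}\|w\|^2$. Applying \eqref{eq:diff} to the basis functions gives $|(d_\ell-\widehat d_\ell)(v,w)|\lesssim kh_\ell^{-1}\|v\|\|w\|$. So $\Re d_\ell(w,w)\gtrsim h_\ell^{-2}\|w\|^2$ for small $kH$. Testing the equations that define $T_\ell v$, $\widehat T_\ell v$ and $T_\ell y$ now gives
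\[
\|T_\ell v\|+\|\widehat T_\ell v\|\lesssim h_\ell\nk v,\qquad \nk{T_\ell y}\lesssim h_\ell\eps\|f\| .
\]
Test the identity
\[
d_\ell\big((T_\ell-\widehat T_\ell)v,w\big)=a_\eps(v,w)-(v,w)_{1,k}+(\widehat d_\ell-d_\ell)(\widehat T_\ell v,w)
\]
with $w=(T_\ell-\widehat T_\ell)v$. By \eqref{eq:diff}, this gives $\nk{T_\ell-\widehat T_\ell}\lesssim(kh_\ell)^{1/2}$.

\emph{The whole cycle.} The numbers $(kh_\ell)^{1/2}$ form a geometric sequence. So all partial products in \eqref{eq:V} are uniformly bounded, and $\nk{E-\widehat E}\lesssim(kH)^{1/2}$. This gives $q$. Write $E=\Psi'(I-T_L)\Psi$. Telescoping the products $\Psi'$ and $\Psi$ gives
\[
\|\Psi'v-v\|\lesssim H\nk v,\qquad \nk{\Psi y-y}\lesssim H\eps\|f\| .
\]
With $e=(I-T_L)\Psi v$, it follows that $\nk{Ev}\lesssim\nk e$ and $\|Ev\|\lesssim H\nk e$. We have $\nk e\lesssim\nk v$ for every $v$, and $\nk e\lesssim H\eps\|f\|$ when $v=y$. These bounds give \eqref{eq:acc} with $\delta\lesssim kH$.
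\end{proof}

\begin{remark}\label{rem:other}
(a) The lemma remains true if the coarsest problem is solved linearly to relative accuracy $(kH)^2$, since this changes $E$ by $O((kH)^2)$. When $kH$ is fixed, $\nk\cdot\sim k\|\cdot\|$ on $\cV_L$. By \eqref{eq:coer}, a fixed number of Richardson steps with a complex parameter then suffices, and the cycle has linear cost.

(b) Theorem 5.6 of \cite{GSV} concerns two-level additive Schwarz for $A_\eps$. For $\eps\sim k^2$, generous overlap, and subdomain and coarse mesh diameters at most a small multiple of $1/k$, it bounds the norm of the preconditioned matrix and the distance of its field of values from zero. So Richardson iteration with a suitable complex parameter contracts in $\nk\cdot$ at some rate $q<1$. Hence $j$ steps have accuracy $(q,\sqrt{3q^j})$.
\end{remark}

\section{The resolvent of the preconditioned matrix}

From now on $C=B^{-1}A$.

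\begin{definition}
Let $0\le\mu<1$. A matrix $C$ satisfies the \emph{wedge condition} with parameter $\mu$, in a given Hilbert norm, if there is $R\ge1$, independent of $k$ and the mesh, such that
\[
\|C\|\le R,\qquad\|C^{-1}\|\le RK,\qquad
\|\tau(C+\tau)^{-1}\|\le\frac{R}{(\cos\arg\tau-\mu)^2}\quad\text{whenever }\cos\arg\tau>\mu .
\]
\end{definition}

\begin{theorem}\label{thm:res}
Let $E=I-B^{-1}A_\eps$.
\begin{enumerate}
\item[(a)] If $E$ has accuracy $(q,\delta)$ and $\mu:=2\delta^2/(1-q)<1$, then $C$ satisfies the wedge condition with parameter $\mu$ in $\nk\cdot$, and $R$ depends only on $q$.
\item[(b)] If $\|E\|_0\le q<1$, then $C$ satisfies it with $\mu=q$ in $L^2$.
\item[(c)] If $B$ is Hermitian and $D\lesssim B\lesssim D$, then $\ri C$ satisfies it with $\mu=0$ in the norm induced by $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both $\nk\cdot$ and $\|\cdot\|_0$, the matrix $C_0$ has norm at most $1+\sqrt3$, and $C_0^{-1}=I-\ri\eps A^{-1}M$ has norm at most $K$. Since $C=(I-E)C_0$, the first two bounds hold in cases (a) and (b). With $J$ and $\vartheta$ as in Lemma \ref{lem:exact},
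\[
(C+\tau)(C_0+\tau)^{-1}=I-E(I-J).
\]
In case (b) we have $\|E(I-J)\|_0\le q/\cos\vartheta$, and so $\|\tau(C+\tau)^{-1}\|_0\le(\cos\vartheta-q)^{-1}$.

In case (a), put $U=(1+\tau-E)^{-1}$ and $W=UEY$. Both $\nk U$ and $\nk{(1+\tau)U}$ are at most $(1-q)^{-1}$. The identity in \eqref{eq:J} gives
\[
I-E(I-J)=(1+\tau)^{-1}U^{-1}(I-\ri WJ).
\]
We have $(1+\tau)W=EY+EUEY$, so \eqref{eq:acc} implies
\[
\|W\|_0\le\delta^2+\frac{\delta^2}{1-q}\le\mu,\qquad \nk{Wv}\le\frac{\delta k}{1-q}\|v\| .
\]
Thus $I-\ri WJ$ is invertible for $\cos\vartheta>\mu$, and $\|J(I-\ri WJ)^{-1}\|_0\le(\cos\vartheta-\mu)^{-1}$. From $(I-\ri WJ)^{-1}=I+\ri WJ(I-\ri WJ)^{-1}$ we obtain
\[
\nk{(I-\ri WJ)^{-1}}\le1+\frac{\delta}{(1-q)(\cos\vartheta-\mu)}.
\]
The claim follows from $\tau(C+\tau)^{-1}=J(I-\ri WJ)^{-1}(1+\tau)U$ and \eqref{eq:J}.

In case (c), $\Re\big(u^*B(\ri C)u\big)=k\,u^*Nu\ge0$, which gives the resolvent bound. The other two bounds follow from \eqref{eq:coer} and $C^{-1}=C_0^{-1}A_\eps^{-1}B$.
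\end{proof}

\begin{remark}\label{rem:sub}
If a subspace $\cW$ is invariant under $S$, $M$, $N$ and $B$, the theorem holds for $C|_\cW$, with the supremum in \eqref{eq:K} taken over $\cW$.
\end{remark}

\section{The spectrum for a waveguide}\label{sec:guide}

We now take $\Omega=(0,1)\times(\R/\Z)$ and bilinear elements on squares of side $h=1/n$. We fix $\kappa=kh\in(0,\pi)$ and $P=2^L$, and let $n\to\infty$ through multiples of $P$. In this section constants may depend on $\kappa$ and $L$. Lengths are measured in grid units, so the nodes are $x=(x_1,x_2)\in\{0,\dots,n\}\times\Z/n\Z$. We put $d(x)=\min(x_1,n-x_1)$. The norms $\nk\cdot$ and $k\|\cdot\|$ are uniformly equivalent to the Euclidean norm.

\subsection{Symbols}
Let $\sfm(t)=(2+\cos t)/3$ and $\sfs(t)=(2-2\cos t)/\sfm(t)$. Then $\sfs(t)\ge t^2$ for $|t|\le\pi$. Away from the boundary, $A$ and $A_\eps$ have the symbols
\[
\sfa(\xi)=\sfm(\xi_1)\sfm(\xi_2)\big(\sfs(\xi_1)+\sfs(\xi_2)-\kappa^2\big),\qquad
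\sfa_\eps(\xi)=\sfa(\xi)-\ri\beta\kappa^2\sfm(\xi_1)\sfm(\xi_2).
\]
The zero set $\cS$ of $\sfa$ in $\R^2/2\pi\Z^2$ is an analytic closed curve contained in $[-\kappa,\kappa]^2$. We parametrise it as $\xi(\theta)$, where
\[
\operatorname{sign}(\xi_1)\sqrt{\sfs(\xi_1)}=\kappa\cos\theta,\qquad\operatorname{sign}(\xi_2)\sqrt{\sfs(\xi_2)}=\kappa\sin\theta .
\]

\begin{definition}
Let $F_n$ be matrices whose rows and columns are indexed by the nodes of the fine or coarse grids. The sequence is \emph{regular} if $F_n$ commutes with translation by $P$ in $x_2$, and there are $c>0$ and a kernel $F_\infty$ on the infinite grids such that:
\begin{enumerate}
\item[(a)] $F_\infty$ is invariant under translations in $P\Z^2$ and under $x_1\mapsto-x_1$;
\item[(b)] $|F_\infty(x,x')|\lesssim e^{-c|x-x'|}$;
\item[(c)] $\big|F_n(x,x')-\sum_{i\in\Z}F_\infty(x,x'+(0,in))\big|\lesssim e^{-c(d(x)+|x-x'|)}$, with $|x-x'|$ measured on the cylinder.
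\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reg}
Sums, products and uniformly bounded inverses of regular sequences are regular, and $F_n\mapsto F_\infty$ respects these operations. In particular, $j$ V-cycles define a regular $B^{-1}$. If $\sup_n\nk E<1$, then $B$ is regular too.
\end{lemma}

\begin{proof}
Sums and products are handled by the triangle inequality, with a smaller $c$. Suppose $\|F_n^{-1}\|\lesssim1$. Translating a finitely supported vector $v$ to the middle of the waveguide and letting $n\to\infty$ gives $\|F_\infty v\|\gtrsim\|v\|$. The same holds for the adjoint, so $F_\infty$ is invertible on $\ell^2$. Conjugation by the weight $e^{c'|x-x'|}$, with $x'$ fixed, changes $F_n$ and $F_\infty$ by $O(c')$ in norm. Hence the entries of both inverses decay exponentially. Let $\widetilde F_n$ be $F_\infty^{-1}$, periodised in $x_2$ and restricted to $0\le x_1,x_1'\le n$. Then $I-F_n\widetilde F_n$ is regular with zero limit kernel. So $F_n^{-1}-\widetilde F_n=F_n^{-1}(I-F_n\widetilde F_n)$ satisfies the bound in (c).

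The V-cycle is built from regular banded matrices, the inverses of the Jacobi diagonals, and the inverse of the coarsest matrix. These inverses and $A_\eps^{-1}$ are uniformly bounded by \eqref{eq:coer}. Finally, $B=A_\eps(I-E^j)^{-1}$.
\end{proof}

On the fine grid, $F_\infty$ maps the span of the waves $e^{\ri(\xi+\chi)\cdot x}$, $\chi\in(2\pi/P)\Z^2/2\pi\Z^2$, into itself. It acts there by a matrix $F(\xi)$ that is holomorphic near $\R^2$. For regular $B$ we set
\[
\sfb(\xi)=B(\xi)_{00}.
\]

For $\eta\in(2\pi/n)\Z$, let $\mathcal U_\eta$ be the space of grid functions $\sum_{r=0}^{P-1}u_r(x_1)e^{\ri\eta_rx_2}$, where $\eta_r=\eta+2\pi r/P$. We call $u_r$ the $r$th channel. Distinct spaces $\mathcal U_\eta$ are orthogonal in the Euclidean, $L^2$ and $(\cdot,\cdot)_{1,k}$ inner products. Each is invariant under every regular matrix on the fine grid.

\begin{definition}
A real number $\eta$ is \emph{admissible} if, for every $r$, we have $\sfs(\eta_r)\ne\kappa^2$, and each $\xi\in\cS$ with $\xi_2=\eta_r$ satisfies $\sfb(\xi)\ne0$ and $\sfa(\xi+\chi)\ne0$ for all $\chi\ne0$. A \emph{window} is a compact interval $\mathcal I\subset(0,\pi/2)$ such that $\xi_2(\theta)$ is admissible for all $\theta\in\mathcal I$. Its \emph{phase} $\varphi(\mathcal I)$ is the absolute change of $\arg\sfb(\xi(\theta))$ between the endpoints. We write $\cW$ for the sum of the spaces $\mathcal U_\eta$ with $\eta\in\xi_2(\mathcal I)\cap(2\pi/n)\Z$.
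\end{definition}

If $\sfb\not\equiv0$ on $\cS$, then only finitely many $\eta$ modulo $2\pi$ are inadmissible. Indeed, otherwise analyticity would give $\cS+\chi=\cS$ for some $\chi\ne0$. This is impossible, because each coordinate projection of $\cS$ is a proper arc of the circle. If $\kappa P<\pi$, then $\xi_2(\theta)$ is admissible for every $\theta\in(0,\pi/2)$ with $\sfb(\xi(\theta))\ne0$, because $\sfs(t)\ge t^2$.

The matrix $A$ acts on each channel separately, as a tridiagonal matrix. If $\sfs(\eta_r)>\kappa^2$, the channel is \emph{evanescent}. On a window, the real part of this matrix is then uniformly positive definite, so its inverse is bounded and has exponentially decaying entries. Otherwise the channel is \emph{propagating}. In that case define $\xi^r\in(0,\pi)$ and $\sigma_r$ by
\[
\sfs(\xi^r)=\kappa^2-\sfs(\eta_r),\qquad
\sigma_r=\big(1+\sfs(\xi^r)/6\big)\sin\xi^r=\big(\sfs(\xi^r)-\sfs(\xi^r)^2/12\big)^{1/2}\in(0,\kappa).
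\]
The waves $e^{\pm\ri\xi^rx_1}$ are annihilated by the interior rows. The row at $x_1=0$ is
\[
\sfm(\eta_r)\Big[\big(1+\sfs(\xi^r)/6\big)\big(u(0)\cos\xi^r-u(1)\big)-\ri\kappa u(0)\Big],
\]
and the row at $x_1=n$ is its mirror image. On $e^{\pm\ri\xi^rx_1}$ these two rows take the values
\begin{equation}\label{eq:rows}
-\ri\,\sfm(\eta_r)(\kappa\pm\sigma_r)\qquad\text{and}\qquad-\ri\,\sfm(\eta_r)(\kappa\mp\sigma_r)e^{\pm\ri\xi^rn}.
\end{equation}

\begin{lemma}\label{lem:stable}
On the space $\cW$ of any window, $\Csol\lesssim1$, and so $K\lesssim k$.
\end{lemma}

\begin{proof}
In a propagating channel, $(\kappa-\sigma_r)e^{\ri\xi^rx_1}-(\kappa+\sigma_r)e^{-\ri\xi^rx_1}$ satisfies the left boundary condition, and its mirror image satisfies the right one. The modulus of their Wronskian is comparable to
\[
\big|(\kappa+\sigma_r)^2e^{-\ri\xi^rn}-(\kappa-\sigma_r)^2e^{\ri\xi^rn}\big|\ge4\kappa\sigma_r\gtrsim1 .
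\]
So the Green's function is bounded, and $A^{-1}$ has Euclidean norm $\lesssim n$ on $\cW$. This gives the claim, because $M\sim h^2I$.
\end{proof}

\subsection{The eigenvalues fill a double sector}

\begin{proposition}\label{prop:net}
Let $B$ and $B^{-1}$ be regular, let $\mathcal I$ be a window, and let $0<\varphi<\min(\varphi(\mathcal I),\pi/2)$. There are $t_0>0$ and $\psi_0\in\R$ such that, for large $n$, every point of
\[
\Sigma=\{\pm te^{\ri(\psi_0+\psi)}:\ 0\le t\le t_0,\ |\psi|\le\varphi/2\}
\]
lies within $O(1/n)$ of an eigenvalue of $C|_\cW$. Such an eigenvalue can be found in each of any fixed number of distinct spaces $\mathcal U_\eta\subset\cW$.
\end{proposition}

\begin{proof}
\emph{Step 1: waves on the infinite grid.} Let $\eta\in\xi_2(\mathcal I)$, and let $r$ be a propagating channel. Consider the matrix $A(\xi)-\lambda B(\xi)$, with $\xi=(\zeta,\eta_r)$, for $\zeta$ near $\xi^r$ and $\lambda$ small. By admissibility, its block with indices $\chi\ne0$ is invertible. The Schur complement of this block is $\sfa(\xi)-\lambda\sfb(\xi)+O(\lambda^2)$. By the implicit function theorem, it vanishes at
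\[
\zeta=\zeta_r(\lambda,\eta)=\xi^r+\gamma_r\lambda+O(\lambda^2),\qquad
\gamma_r=\frac{\sfb}{\partial_1\sfa}(\xi^r,\eta_r)\ne0 ,
\]
where $\zeta_r$ is analytic in $(\lambda,\eta)$. The null vector gives a solution of $(A_\infty-\lambda B_\infty)v=0$ of the form $e^{\ri(\zeta_rx_1+\eta_rx_2)}(1+O(\lambda))$, with the last factor $P$-periodic. Its reflections in $x_1=0$ and $x_1=n/2$ are also solutions.

\emph{Step 2: choice of $\eta$.} We have $\arg\gamma_0=\arg\sfb$, since $\partial_1\sfa>0$. Choose $\varphi'\in(\varphi,\pi/2)$, $\psi_0$, and interior points $\theta_\pm$ of $\mathcal I$ at which $\arg\sfb=-\psi_0\pm\varphi'/2$. For $0\ne z\in\Sigma$, the values of $\Im(\gamma_0z)$ at $\theta_\pm$ have opposite signs and modulus $\gtrsim|z|$. So if $t_0$ is small, $\Im\zeta_0(z,\eta)=0$ for some $\eta$ between $\xi_2(\theta_-)$ and $\xi_2(\theta_+)$. This also holds trivially for $z=0$. Moving $\eta$ to one of a fixed number of nearby points of $(2\pi/n)\Z$ gives
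\begin{equation}\label{eq:real}
|\Im\zeta_0(z,\eta)|\lesssim1/n .
\end{equation}
We claim that, for small $t_0$ and large $n$, \eqref{eq:real} implies that $C|_{\mathcal U_\eta}$ has an eigenvalue within $O(1/n)$ of $z$. If not, there is a sequence with $n\to\infty$ and $z\to0$ along which \eqref{eq:real} holds, while $n$ times the distance from $z$ to these eigenvalues tends to infinity. We work along this sequence and put $\lambda=z+\mu/n$. All estimates below are locally uniform in $\mu\in\mathbb C$.

\emph{Step 3: boundary layers.} Let $X$ be $\mathcal U_\eta$ with the norm $\max_xe^{c'd(x)}|u(x)|$. For small fixed $c'>0$, the operator $B$ and the inverses in the evanescent channels are uniformly bounded on $X$. Suppose there are $p$ propagating channels. Let $\iota:\mathbb C^{2p}\to X$ place $2p$ values at $x_1=0$ and $x_1=n$ in these channels. There are uniformly bounded maps $G:X\to X$ and $\rho:X\to\mathbb C^{2p}$ with
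\begin{equation}\label{eq:G}
AGf=f-\iota\rho f,\qquad G\iota=0,\qquad\rho\iota=I .
\end{equation}
In an evanescent channel, let $G$ be the inverse of $A$. In a propagating channel, set $Gf=0$ at two adjacent middle nodes and solve the interior equations by marching outwards. The homogeneous solutions are bounded, so the value at $x$ is bounded by a multiple of the sum of $|f|$ between $x$ and the middle. That sum is $\lesssim e^{-c'd(x)}\|f\|_X$. The defects in the boundary rows define $\rho$.

\emph{Step 4: reduction to a determinant.} For each propagating channel choose a sign $s_r$ with $s_r\Im\zeta_r(z,\eta)\ge0$. Take the wave from Step 1 with leading factor $e^{\ri s_r\zeta_r(\lambda,\eta)x_1}$, and its reflection in $x_1=n/2$. Restricted to the waveguide, these $2p$ functions lie in $\mathcal U_\eta$ and are bounded. Let $v$ be their linear combination with coefficients $\mathbf c\in\mathbb C^{2p}$, and let $f=(A-\lambda B)v$.

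Since $v$ solves the equation on the infinite grid, $f=(A-A_\infty)v-\lambda(B-B_\infty)v$. The first term is supported on the boundary nodes. The second is $O(|\lambda||\mathbf c|)$ in $X$, by regularity of $B$. So \eqref{eq:rows} gives
\[
f=\iota\Theta\mathbf c+o(|\mathbf c|)\quad\text{in }X,
\]
where $\Theta$ is block diagonal with blocks
\[
-\ri\,\sfm(\eta_r)\begin{pmatrix}\kappa+s_r\sigma_r&(\kappa-s_r\sigma_r)e_r\\(\kappa-s_r\sigma_r)e_r&\kappa+s_r\sigma_r\end{pmatrix},
\qquad e_r=e^{\ri s_rn\zeta_r(\lambda,\eta)} .
\]
Put $g=(I-\lambda BG)^{-1}f$ and $u=v-Gg$. By \eqref{eq:G},
\[
(A-\lambda B)u=\iota\rho g,\qquad\rho g=(\Theta+o(1))\mathbf c,\qquad\|Gg\|_X=o(|\mathbf c|).
\]
The matrix $\Theta+o(1)$ is holomorphic in $\mu$. Also $u\ne0$ if $\mathbf c\ne0$. Indeed, since $\sin\xi^r\ne0$, the largest coefficient makes $v$ of size $\gtrsim|\mathbf c|$ within one cell of one of the two ends. So every zero of $\det(\Theta+o(1))$ gives an eigenvalue $\lambda$ of $C|_{\mathcal U_\eta}$.

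Pass to a subsequence along which $\eta$, the signs $s_r$, and the values of $e_r$ at $\mu=0$ converge. Call the last limits $e_r^0$. By \eqref{eq:real}, $e_0^0\ne0$. The determinant converges locally uniformly to a nonzero multiple of
\[
\prod_r\Big[(\kappa+s_r\sigma_r)^2-(\kappa-s_r\sigma_r)^2(e_r^0)^2e^{2\ri s_r\gamma_r\mu}\Big].
\]
No factor vanishes identically, because $\gamma_r\ne0$ and $0<\sigma_r<\kappa$. The factor with $r=0$ has zeros. By Hurwitz's theorem there are eigenvalues $z+\mu/n$ with $\mu$ bounded, which is a contradiction.
\end{proof}

\subsection{The phase of the V-cycle}

\begin{lemma}\label{lem:phase}
Fix $L,\nu,j\ge1$ and $0<\omega<2/3$, and let $B^{-1}$ be $j$ V-cycles. There is $Q>0$ such that, as $\kappa\to0$ and uniformly in $\theta$,
\begin{equation}\label{eq:phase}
\sfb(\xi(\theta))=-\ri\beta\kappa^2\sfm(\xi_1)\sfm(\xi_2)\Big(1+\frac{\ri\kappa^2}{\beta}\,Q\,(\cos^4\theta+\sin^4\theta)+O(\kappa^3)\Big).
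\end{equation}
If $j=1$, then $Q\ge(P^2-1)/12$. Moreover, there is a set $\mathcal Z$ with no accumulation point in $(0,\pi)$ such that, if $\kappa\notin\mathcal Z$ and $B$ is regular, then some window has positive phase.
\end{lemma}

\begin{proof}
Let $\xi=\xi(\theta)=\kappa(\cos\theta,\sin\theta)+O(\kappa^3)$. Since $B=A_\eps(I-E^j)^{-1}$,
\begin{equation}\label{eq:b}
\sfb(\xi)=-\ri\beta\kappa^2\sfm(\xi_1)\sfm(\xi_2)\big[(I-E(\xi)^j)^{-1}\big]_{00}.
\end{equation}
Bilinear interpolation from level $\ell$ has the symbol
\[
w_\ell(\xi)=\prod_{i=1}^2\Big(\frac{\sin(2^{\ell-1}\xi_i)}{2^\ell\sin(\xi_i/2)}\Big)^2 .
\]
For $\ell<L$, the entry $T_\ell(\xi)_{\chi\chi'}$ vanishes unless $\chi-\chi'\in(2\pi/2^\ell)\Z^2$. In that case it equals
\[
\frac{4^\ell\omega}{\frac83-\frac49(1+\ri\beta)4^\ell\kappa^2}\;w_\ell(\xi+\chi)\,w_\ell(\xi+\chi')\,\sfa_\eps(\xi+\chi').
\]
Also $T_L(\xi)=ww^TA_\eps(\xi)/(w^TA_\eps(\xi)w)$, where $w=(w_L(\xi+\chi))_\chi$.

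We split vectors into the component $\chi=0$ and the high components $\chi\ne0$. On the high components we use the inner product $\langle u,v\rangle=\sum_{\chi\ne0}\sfa^0(\chi)u_\chi\overline{v_\chi}$, where $\sfa^0$ is $\sfa$ at $\kappa=0$. We have $w_0=1+O(\kappa^2)$. The high part of $w$ is $\kappa^2y+O(\kappa^3)$, where
\[
y=y_1\cos^2\theta+y_2\sin^2\theta .
\]
Here $y_1$ is supported on $\chi=(\chi_1,0)$, with entries $1/(4\sin^2(\chi_1/2))$, and $y_2$ is obtained by exchanging the coordinates.

At $\kappa=0$, the high block of $T_\ell$, $\ell<L$, is self-adjoint with spectrum in $[0,3\omega/2]\subset[0,1)$. It is positive definite for $\ell=0$. So the high block of the pre-smoothing product tends to an invertible matrix $\Psi$ with $\|\Psi\|<1$. The high block of the post-smoothing product tends to $\Psi^*$.

Now replace every matrix $F$ by $\operatorname{diag}(1,\kappa I)^{-1}F\operatorname{diag}(1,\kappa I)$, which does not change $00$ entries. We have $\sfa_\eps(\xi)=-\ri\beta\kappa^2(1+O(\kappa^2))$, and $w_\ell(\xi+\chi)=O(\kappa^2)$ for $0\ne\chi\in(2\pi/2^\ell)\Z^2$. So each smoothing factor has $00$ entry $1+O(\kappa^2)$ and off-diagonal blocks $O(\kappa^3)$. Expanding $T_L$ and multiplying gives
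\[
E(\xi)=\begin{pmatrix}\ri\beta^{-1}\kappa^2\langle y,y\rangle+O(\kappa^3)&-\ri\beta^{-1}\kappa\langle\Psi\,\cdot\,,y\rangle+O(\kappa^2)\\[2pt]
-\kappa\Psi^*y+O(\kappa^2)&\Psi^*\Psi+O(\kappa)\end{pmatrix}.
\]
Put $Z=\Psi\Psi^*$, and expand $E(\xi)^l$ to second order about $\operatorname{diag}(0,\Psi^*\Psi)$. For some $\varrho<1$ and all $l\ge1$,
\[
[E(\xi)^l]_{00}=\ri\beta^{-1}\kappa^2\langle Z^{l-1}y,y\rangle+O(l^3\varrho^l\kappa^3).
\]
Summing over $l=j,2j,\dots$ gives
\[
\big[(I-E(\xi)^j)^{-1}\big]_{00}=1+\ri\beta^{-1}\kappa^2\big\langle Z^{j-1}(I-Z^j)^{-1}y,y\big\rangle+O(\kappa^3).
\]
The vectors supported on $\chi_2=0$ form an invariant subspace for each $T_\ell$ at $\kappa=0$. This is because $w_\ell(\chi)=0$ when $\chi_2$ is a nonzero multiple of $2\pi/2^\ell$ modulo $2\pi$. The same holds for $\chi_1=0$. These two subspaces are orthogonal, and are exchanged by swapping the coordinates. This proves \eqref{eq:phase} with $Q=\langle Z^{j-1}(I-Z^j)^{-1}y_1,y_1\rangle>0$. For $j=1$,
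\[
Q\ge\langle y_1,y_1\rangle=\sum_{r=1}^{P-1}\frac1{4\sin^2(\pi r/P)}=\frac{P^2-1}{12}.
\]

For the last claim, note that $B^{-1}(\xi(\theta))$ is real-analytic in $\kappa\in(0,\pi)$, since all denominators above have nonzero imaginary part. By Cramer's rule, $\sfb(\xi(\theta))$ is a quotient of two such analytic functions, with denominator $\det B^{-1}(\xi(\theta))$. Multiply $\Im\big(\sfb(\xi(0))\overline{\sfb(\xi(\pi/4))}\big)$ by the squared moduli of the two denominators. The result is real-analytic in $\kappa$, and is nonzero for small $\kappa$ by \eqref{eq:phase}. Let $\mathcal Z$ be its zero set. If $\kappa\notin\mathcal Z$ and $B$ is regular, then $\sfb(\xi(\theta))$ is analytic in $\theta$ and its argument is not constant modulo $\pi$. So the argument is constant on no interval. Since only finitely many points are inadmissible, some window has positive phase.
\end{proof}

\section{Convergence of GMRES}

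After $m$ steps, GMRES has the residual $p(C)r_0$ of least norm among polynomials with $\deg p\le m$ and $p(0)=1$. In the upper bounds, it minimises the norm in which the wedge condition holds, as in \cite[\S5]{GSV}. For the waveguide these norms are uniformly equivalent to multiples of the Euclidean norm, so the bounds also hold for standard GMRES.

\subsection{Upper bounds}

\begin{lemma}\label{lem:faber}
Let $C$ satisfy the wedge condition with parameter $\mu\le\mu_0<1$, and put
\[
\gamma(\mu)=\frac{\pi}{2\arccos\mu}=\frac{\pi}{\pi-2\arcsin\mu}.
\]
For every $m$ there is a polynomial $p$ with $\deg p\le m$, $p(0)=1$ and
\[
\|p(C)\|\lesssim(\log K)^5\exp\big(-c\,m\,K^{-\gamma(\mu)}\big).
\]
The constants depend only on $R$ and $\mu_0$.
\end{lemma}

\begin{proof}
Increasing $K$ to a constant if necessary, we may assume that $\Lambda=\log K$ is large. Put $\psi=\arccos\mu$. For $i=1,2$ let $\psi_i=\psi-i/\Lambda$ and
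\[
\Sigma_i=\big\{z:\ (2iRK)^{-1}\le|z|\le(i+1)R,\ |\arg z|\le\pi-\psi_i\big\}.
\]
The spectrum of $C$ lies inside $\Sigma_1$. On $\partial\Sigma_1$ we have $\|(z-C)^{-1}\|\lesssim\Lambda^2/|z|$. This follows from the wedge estimate on the straight sides, and from Neumann series on the arcs. Also $\int_{\partial\Sigma_i}|dz|/|z|\lesssim\Lambda$.

Let $\Phi$ map the exterior of $\Sigma_2$ conformally onto the exterior of the unit disc, fixing infinity. Let $F_m$ be the polynomial part of $\Phi^m$. The integral
\[
\frac1{2\pi\ri}\int_{\partial\Sigma_2}\frac{\Phi(\zeta)^m}{\zeta-z}\,d\zeta
\]
equals $F_m(z)$ inside $\Sigma_2$, and $F_m(z)-\Phi(z)^m$ outside. For $z\in\partial\Sigma_1$ we have $|\zeta-z|\gtrsim|\zeta|/\Lambda$, so $|F_m(z)|\lesssim\Lambda^2$. Cauchy's formula then gives $\|F_m(C)\|\lesssim\Lambda^5$. Also $|F_m(0)-\Phi(0)^m|\lesssim\Lambda$. Take $p=F_m/F_m(0)$ if $|\Phi(0)|^m$ exceeds a large multiple of $\Lambda$, and $p=1$ otherwise. In both cases $\|p(C)\|\lesssim\Lambda^5|\Phi(0)|^{-m}$.

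It remains to bound $g=\log|\Phi|$ from below at $0$. This function is positive and harmonic outside $\Sigma_2$. Comparison with the disc of radius $3R$ gives $g\ge\log2$ on $|z|=6R$. Put $\gamma_2=\pi/(2\psi_2)$. By the maximum principle,
\[
g(z)\ge(\log2)\,\Re\big((-z/6R)^{\gamma_2}\big)\qquad\text{for }|\arg(-z)|<\psi_2,\ |z|<6R .
\]
So $g(-(8RK)^{-1})\gtrsim K^{-\gamma_2}$. Harnack's inequality in $|z|<(4RK)^{-1}$ gives the same bound at $0$. Finally, $K^{\gamma_2}\lesssim K^{\gamma(\mu)}$, because $\gamma_2-\gamma(\mu)\lesssim1/\Lambda$.
\end{proof}

\begin{theorem}[Main result: upper bounds]\label{thm:upper}
For every initial residual, GMRES applied to $B^{-1}A$ reduces the residual by a factor $\tol\in(0,1)$ within
\[
O\big(K^\gamma(\log\log K+\log(1/\tol))\big)
\]
iterations, with $\gamma$ as follows.
\begin{enumerate}
\item[(i)] If $E$ has accuracy $(q,\delta)$ and $\mu=2\delta^2/(1-q)\le\mu_0<1$, then $\gamma=\gamma(\mu)$.
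\item[(ii)] If $B^{-1}$ is $j$ V-cycles, Assumption \ref{ass:mg} holds and $kH$ is small enough, then $\gamma=1+O((kH)^2q^j)$, with $q$ from Lemma \ref{lem:mg}. If $j$ is at least a suitable multiple of $\log\log K$, one can take $\gamma=1$.
\item[(iii)] If $\|E\|_0\le q<1$, then $\gamma=\pi/(\pi-2\arcsin q)$.
\item[(iv)] If $B$ is Hermitian and $D\lesssim B\lesssim D$, then $\gamma=1$. This includes the real-shift V-cycle $B^{-1}=(I-\widehat E)D^{-1}$ from the proof of Lemma \ref{lem:mg}.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:res} with Lemma \ref{lem:faber}. For (ii), Lemma \ref{lem:mg} gives $\mu\lesssim(kH)^2q^j$, and $\gamma(\mu)\le1+\mu$ for $\mu\le1/2$. If $\mu\le1/\log K$, then $K^{\gamma(\mu)}\lesssim K$.
\end{proof}

By Remark \ref{rem:other}(b), part (i) applies to a fixed number of steps of the Schwarz method of \cite{GSV}.

\subsection{Lower bounds}
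The next lemma holds for arbitrary matrices and inner products.

\begin{lemma}\label{lem:net}
Let $0<\varphi<\pi/2$ and $1<\alpha<\pi/(\pi-\varphi)$. There is $c>0$ such that the following holds for all large real $n$. Suppose that every point of
\[
\Sigma=\{\pm te^{\ri\psi}:\ 0\le t\le1,\ |\psi|\le\varphi/2\}
\]
lies within $1/n$ of an eigenvalue of $C$. Then there is $r_0\ne0$ such that $\|p(C)r_0\|\ge c\|r_0\|$ for all $p$ with $p(0)=1$ and $\deg p\le n^\alpha$.
\end{lemma}

\begin{proof}
Choose $\alpha<\alpha'<\pi/(\pi-\varphi)$ and $0<2b<1-\alpha/\alpha'$. Note that $\alpha'<2$. Put
\[
\varrho=n^{-b},\qquad t_i=n^{2b-1}i^{1/\alpha'},\qquad 1\le i\le\lceil n^\alpha\rceil .
\]
Then $t_i\le1/2$ for large $n$. The four points $\pm t_ie^{\pm\ri\varphi/2}$ are called the nodes of level $i$.

\emph{Step 1: the product over the nodes.} Let $F(x)=|1-x|\,|1-e^{2\ri\varphi}x|$. For a node $z$ of level $i$,
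\[
\Pi_z:=\prod_{z'\ne z}\Big|1-\frac z{z'}\Big|=2\,|1-e^{2\ri\varphi}|\prod_{i'\ne i}F\big((i/i')^{2/\alpha'}\big).
\]
Since $F\le1$ on $[0,1]$, extending the last product to all positive integers $i'\ne i$ can only decrease it. The logarithm of the extended product is $i$ times a Riemann sum for $I_*=\int_0^\infty\log F(u^{-2/\alpha'})\,du$. These sums converge as $i\to\infty$, because the integrand has only logarithmic singularities, at $0$ and $1$, and is $O(u^{-2/\alpha'})$ at infinity. For $0<a<1$ and $0\le\vartheta\le\pi$ we have the standard integral
\[
\int_0^\infty\log|1-e^{\ri\vartheta}u^{-1/a}|\,du=\frac{\pi\cos(a(\pi-\vartheta))}{\sin\pi a}.
\]
With $a=\alpha'/2$ it gives
\[
I_*=\frac{2\pi\cos(a(\pi-\varphi))\cos(a\varphi)}{\sin\pi a}>0 .
\]
Hence $\Pi_z\gtrsim e^{I_*i/2}$.

\emph{Step 2: moving the nodes to eigenvalues.} We first choose points $\tilde z\in\Sigma$ that satisfy $|\tilde z-z|\le\varrho|z|$ and $\widetilde{(-z)}=-\tilde z$, and that are at mutual distance at least $3/n$. This can be done in order of increasing level. At level $i$ the available area is $\gtrsim\varrho^2t_i^2\ge n^{2b}i/n^2$, while the earlier points exclude an area $\lesssim i/n^2$. Next let $\lambda_z$ be an eigenvalue within $1/n$ of $\tilde z$. These eigenvalues are at mutual distance at least $1/n$, and satisfy
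\[
|\lambda_z-z|\le2\varrho|z|,\qquad|\lambda_z+\lambda_{-z}|\le2/n .
\]

We compare $\log\prod_{z'\ne z}|1-\lambda_z/\lambda_{z'}|$ with $\log\Pi_z$. There are three kinds of nodes $z'$.
\begin{itemize}
\item There are $O(i\sqrt\varrho)$ nodes with $|1-z/z'|<\sqrt\varrho$. By separation, each lowers the logarithm by at most $\log n$.
\item There are $O(i)$ other nodes with $|z'|\le4t_i$. Each changes the logarithm by $O(\sqrt\varrho)$.
\item The nodes with $|z'|=t_{i'}>4t_i$ are taken in pairs $\pm z'$. Since $1/\lambda_{z'}+1/\lambda_{-z'}=O(n^{-1}t_{i'}^{-2})$ and $1/n\le\varrho t_i$,
\[
(1-\lambda_z/\lambda_{z'})(1-\lambda_z/\lambda_{-z'})=1-z^2/z'^2+O(\varrho\,t_i^2/t_{i'}^2).
\]
Because $2/\alpha'>1$, these pairs change the logarithm by $O(\varrho i)$ in total.
\end{itemize}
The total loss is $O(i\sqrt\varrho\log n)$, which is at most $I_*i/4$ for large $n$. So the Lagrange polynomials $\mathcal L_z$ for the points $\lambda_z$ satisfy
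\[
|\mathcal L_z(0)|=\prod_{z'\ne z}|1-\lambda_z/\lambda_{z'}|^{-1}\lesssim e^{-I_*i/4}.
\]
In particular, the numbers $\tau_z=|\mathcal L_z(0)|^{1/2}$ have a sum $\tau_*\lesssim1$.

\emph{Step 3: the initial residual.} Let $y_z$ be a unit left eigenvector for $\lambda_z$. Choose the signs in $r_0=\sum_z\pm\tau_zy_z$ to maximise $\|r_0\|$. Reversing one sign cannot increase the norm, so $|\langle r_0,y_z\rangle|\ge\tau_z$ for every $z$. Therefore $\tau_z|p(\lambda_z)|\le\|p(C)r_0\|$. If $\deg p\le n^\alpha$ and $p(0)=1$, Lagrange interpolation gives
\[
1\le\sum_z\tau_z^2|p(\lambda_z)|\le\tau_*\|p(C)r_0\| .
\]
Since $\|r_0\|\le\tau_*$, we obtain $\|p(C)r_0\|\ge\tau_*^{-2}\|r_0\|$.
\end{proof}

\begin{lemma}\label{lem:restart}
Under the hypotheses of Proposition \ref{prop:net}, fix a restart length $m$. For large $n$ there are $r_0\in\cW$ and $\varrho\ge1-O(n^{-2})$ such that every cycle of restarted GMRES multiplies the residual norm by exactly $\varrho$.
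\end{lemma}

\begin{proof}
By the proposition, we can choose eigenvalues $\lambda_1,\dots,\lambda_{m+5}$ from distinct spaces $\mathcal U_\eta$ as follows. The first four lie within $O(1/n)$ of $\pm(R_0/n)e^{\ri(\psi_0\pm\varphi/2)}$. Here $R_0$ is a constant so large that their convex hull contains $0$. The other $m+1$ lie within $O(1/n)$ of fixed distinct points of $\Sigma$. The corresponding unit eigenvectors $v_i$ are orthogonal.

Let $p_*$ minimise $\max_i|p(\lambda_i)|$ subject to $\deg p\le m$ and $p(0)=1$, and let $\varrho\le1$ be the minimum. Interpolation at the last $m+1$ points shows that the coefficients of $p_*$ are bounded. So a convex combination of $p_*(\lambda_1),\dots,p_*(\lambda_4)$ equals $1+O(n^{-2})$, and $\varrho\ge1-O(n^{-2})$.

By the minimax theorem there is a probability vector $(\pi_i)$ with $\min_p\sum_i\pi_i|p(\lambda_i)|^2=\varrho^2$. The polynomial $p_*$ attains this minimum, and $|p_*(\lambda_i)|=\varrho$ whenever $\pi_i>0$. For $r_0=\sum_i\sqrt{\pi_i}\,v_i$, one cycle therefore produces $p_*(C)r_0$. Its coefficients have moduli $\varrho\sqrt{\pi_i}$, so the argument repeats in every cycle.
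\end{proof}

We say that a method \emph{needs} $m(k)$ iterations on $\cW$ if there is a tolerance independent of $k$ with the following property. For each large $k$, some right-hand side in $\cW$ requires at least $m(k)$ iterations, from a zero initial guess, to reduce the residual by that tolerance.

\begin{theorem}[Main result: lower bounds]\label{thm:lower}
Consider the waveguide problem of \S\ref{sec:guide}, with $kh=\kappa$ fixed and $k\to\infty$. Fix $L,\nu,j\ge1$ and $0<\omega<2/3$.
\begin{enumerate}
\item[(i)] Let $B^{-1}$ be $j$ V-cycles. Suppose that $\sup_n\nk E<1$ and that $\kappa$ is outside the discrete set $\mathcal Z$ of Lemma \ref{lem:phase}. Then there are a window and $\alpha>1$ such that GMRES needs $\gtrsim k^\alpha$ iterations on $\cW$. Restarted GMRES, with any fixed restart length, needs $\gtrsim k^2$ iterations.
\item[(ii)] If $j=1$ and $kH$ is sufficiently small, then $\sup_n\nk E<1$, and the conclusions of (i) hold with $\alpha=1+(kH)^2/(110\beta)$. For each fixed tolerance, $O(k^{1+c_1(kH)^2})$ iterations of GMRES suffice on $\cW$, with $c_1$ independent of $\kappa$ and $L$.
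\item[(iii)] Let $0<q\le1/\sqrt2$. There are a preconditioner with $\|I-B^{-1}A_\eps\|_0=q$ and a window such that GMRES needs $\gtrsim k^\alpha$ iterations on $\cW$ for every $\alpha<\pi/(\pi-2\arcsin q)$.
\item[(iv)] On each of these spaces $\cW$, and for each fixed tolerance, GMRES converges in $O(k\log\log k)$ iterations if $B=A_\eps$, $B=D$ or $B=I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $B$ and $B^{-1}$ are regular and that $\mathcal I$ is a window of positive phase. By Proposition \ref{prop:net}, Lemma \ref{lem:net} applies to $t_0^{-1}e^{-\ri\psi_0}C|_\cW$, with $n$ replaced by a fixed multiple of $k$. So GMRES needs $\gtrsim k^\alpha$ iterations on $\cW$ whenever
\begin{equation}\label{eq:alpha}
\alpha<\frac{\pi}{\pi-\min(\varphi(\mathcal I),\pi/2)} .
\end{equation}
Lemma \ref{lem:restart} gives the bound for restarted GMRES. Part (i) now follows from Lemmas \ref{lem:reg} and \ref{lem:phase}.

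For (ii), the cycle converges by Lemma \ref{lem:mg}. Fix $\theta_1>0$ so small that $\cos^4\theta_1+\sin^4\theta_1\ge0.99$. For small $\kappa$, the interval $\mathcal I=[\theta_1,\pi/4]$ is a window. By \eqref{eq:phase}, with $Q\ge P^2/16$ and $\kappa P=kH$,
\[
\varphi(\mathcal I)\ge\frac{0.49\,(kH)^2}{16\beta}-O(\kappa^3)>\frac{(kH)^2}{35\beta}.
\]
Since $\pi/(\pi-\varphi)>1+\varphi/\pi$ and $35\pi<110$, the stated $\alpha$ satisfies \eqref{eq:alpha}. The upper bound follows from Theorem \ref{thm:upper}(ii), Remark \ref{rem:sub} and Lemma \ref{lem:stable}, after enlarging $c_1$ to absorb the factor $\log\log k$.

For (iii), take $P=1$ and $B^{-1}=(I-q\mathcal T)A_\eps^{-1}$, where $(\mathcal Tu)(x)=u(x_1,x_2+l)$ for a fixed integer $l$. Then $E=q\mathcal T$ has $L^2$ norm $q$, and both $B$ and $B^{-1}$ are regular. On $\cS$,
\[
\sfb(\xi)=\frac{-\ri\beta\kappa^2\sfm(\xi_1)\sfm(\xi_2)}{1-qe^{\ri l\xi_2}} .
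\]
For large $l$ there is therefore a window of phase $2\arcsin q\le\pi/2$, and \eqref{eq:alpha} applies.

Part (iv) follows from parts (iii) and (iv) of Theorem \ref{thm:upper}, with Remark \ref{rem:sub} and Lemma \ref{lem:stable}. For $B=I$ we use that $D\sim I$ when $\kappa$ is fixed.
\end{proof}

\begin{remark}[Right preconditioning]
The lower bounds use only the eigenvalues and the orthogonality of the spaces $\mathcal U_\eta$. They therefore hold for $AB^{-1}$ as well. In parts (i), (ii) and (iv) of Theorem \ref{thm:upper}, \eqref{eq:coer} shows that $B$ and $B^{-1}$ are uniformly bounded between $\nk\cdot$ and its dual norm. Since $p(AB^{-1})=Bp(C)B^{-1}$, those bounds hold for right preconditioning in the norm induced by $D^{-1}$.
\end{remark}

\end{document}
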